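\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=\roman*., ref=\roman*}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Homeo}{\mathrm{Homeo}(S^1)}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}

\title[The rate in the probabilistic Tits alternative]{The exponential rate in the probabilistic Tits alternative for circle homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a probability measure $\mu$ on $\Homeo$, let $\rho(\mu)$ be the spectral radius of $\mu$ acting on the half-densities of the circle. This number is smaller than $1$ exactly when the support of $\mu$ preserves no probability measure. We show that independent random walks driven by arbitrary measures $\mu_1,\mu_2$ fail to be a ping-pong pair at time $n$ with probability at most $(\max_i\rho(\mu_i)+o(1))^n$. Exponential decay at an unspecified rate was known from work of M. Gilabert Vio and of I. Choi. Our rate is exact for all nonelementary symmetric measures on $\PSL$, and the underlying estimate for a single walk is optimal for every symmetric measure on $\Homeo$. We also show that the number of independent walks that can play ping-pong together at time $n$ lies, on the exponential scale, between $\rho(\mu)^{-n/2}$ and $\rho(\mu)^{-n}$.
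\end{abstract}

\maketitle

\section{Context and contributions}

By a theorem of J. Tits \cite{tits}, a finitely generated linear group that is not virtually solvable has a nonabelian free subgroup. Its counterpart on the circle is phrased in terms of ping-pong. We call $f_1,\dots,f_m\in\Homeo$, $m\geq2$, a \emph{ping-pong family} (a \emph{ping-pong pair} if $m=2$) when there are pairwise disjoint open sets $U_1,V_1,\dots,U_m,V_m$ with $f_i(S^1\setminus U_i)\subseteq V_i$ for all $i$. Such a family is a basis of a free group. G. Margulis \cite{margulis} proved that every subgroup of $\Homeo$ with no invariant probability measure contains a ping-pong pair.

Random walks find these pairs very efficiently. Given a Borel probability measure $\mu$ on $\Homeo$, let $\omega=(f_{\omega_n})_{n\geq1}$ be a sequence of independent maps with law $\mu$, and put $f^n_\omega=f_{\omega_n}\circ\cdots\circ f_{\omega_1}$. We say that $\mu$ is \emph{nonelementary} if no probability measure on $S^1$ is invariant under its support, and \emph{symmetric} if it is invariant under $g\mapsto g^{-1}$. Following the work of R. Aoun \cite{aoun} on linear groups, M. Gilabert Vio \cite[Theorem A]{gilabert} showed that two independent walks form a ping-pong pair outside an event of exponentially small probability. He considered nondegenerate measures on countable proximal groups of $C^1$ diffeomorphisms, under a moment condition. The extra hypotheses were then removed by means of S. Gou\"ezel's pivoting technique \cite{gouezel}.

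\begin{teo}[I. Choi \cite{choi}]\label{teo:choi}
Let $f^n_\omega,f^n_{\omega'}$ be independent random walks driven by nonelementary probability measures $\mu_1,\mu_2$ on $\Homeo$. There exists $\kappa>0$ such that
\[
\P\left[f^n_\omega,f^n_{\omega'}\text{ are a ping-pong pair}\,\right]\geq1-\kappa^{-1}e^{-\kappa n}
\]
for all $n\geq1$. The constant $\kappa$ can be chosen locally uniformly in $\mu_1,\mu_2$.
\end{teo}

Choi asks that the four sets be finite unions of arcs with disjoint closures. This can always be arranged, by shrinking the open covers $\{f_i(U_i),V_i\}$ of $S^1$.

Neither \cite{gilabert} nor \cite{choi} identifies the rate of decay, which is our subject. The \emph{Hellinger affinity} of two finite measures $\alpha,\beta$ on $S^1$ is
\[
\cA(\alpha,\beta)=\int\sqrt{\frac{\mathrm d\alpha}{\mathrm d\tau}\,\frac{\mathrm d\beta}{\mathrm d\tau}}\dd\tau,
\]
where $\tau$ is any finite measure with $\alpha,\beta\ll\tau$. Define
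\[
N(\mu)=\sup_{\alpha,\beta\in\mathrm{Prob}(S^1)}\int\cA(g\alpha,\beta)\dd\mu(g)
\qquad\text{and}\qquad
\rho(\mu)=\inf_{n\geq1}N(\mu^{*n})^{1/n}.
\]
These are the norm and the spectral radius of $\mu$ acting on half-densities, and $\rho(\mu)<1$ if and only if $\mu$ is nonelementary (see Section \ref{sec:prelim}). Our main result holds with no assumption on the measures.

\begin{thmA}\label{teo:a}
Let $f^n_\omega,f^n_{\omega'}$ be independent random walks driven by probability measures $\mu_1,\mu_2$ on $\Homeo$. For every $r>\max\{\rho(\mu_1),\rho(\mu_2)\}$ there is $C>0$ such that
\[
\P\left[f^n_\omega,f^n_{\omega'}\text{ are a ping-pong pair}\,\right]\geq1-Cr^n
\]
for all $n\geq1$. More generally, for all $m\geq2$ and $n\geq1$, any $m$ independent walks, each driven by $\mu_1$ or by $\mu_2$, are a ping-pong family at time $n$ with probability at least $1-Cm^2r^n$.
\end{thmA}

This rate is attained by every nonelementary symmetric measure in the model case of M\"obius transformations. Below, $\lambda_G$ is the left regular representation of $G$. Amenable actions are defined in Section \ref{sec:prelim}.

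\begin{thmA}\label{teo:b}
For $i=1,2$, let $G_i$ be either the Lie group $\PSL$ or a countable subgroup of $\Homeo$ acting amenably on $S^1$, and let $\mu_i$ be a nonelementary symmetric probability measure on $G_i$. Then $\rho(\mu_i)=\|\lambda_{G_i}(\mu_i)\|$ and
\[
\limsup_{n\to\infty}\P\left[f^n_\omega,f^n_{\omega'}\text{ are not a ping-pong pair}\,\right]^{1/n}=\max\{\rho(\mu_1),\rho(\mu_2)\}.
\]
\end{thmA}

For symmetric walks on a nonelementary Fuchsian group the rate is thus Kesten's spectral radius \cite{kesten}. For instance, it is $\sqrt3/2$ for the simple random walk on a Schottky group of rank two. Two earlier results in negative curvature are close in spirit. R. Aoun and C. Sert \cite{aounSert} obtained a quantitative probabilistic Tits alternative on proper hyperbolic spaces from concentration inequalities whose constants involve $\|\lambda_G(\mu)\|$. M. de la Salle \cite{salle} showed that for a symmetric walk on a hyperbolic group, the probability of being a proper power decays at Kesten's rate.

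Theorem \ref{teo:a} comes from a statement about a single walk, which is optimal for \emph{all} symmetric measures. Call a closed set $W\subseteq S^1$ a \emph{table} for $f\in\Homeo$ if every open set $O$ with $W\subseteq O\neq S^1$ contains disjoint open sets $U,V$ such that $f(S^1\setminus U)\subseteq V$. The whole circle is a table for trivial reasons, and the empty set never is. Hence two or more maps with pairwise disjoint tables are a ping-pong family. Testing the definition on $O=S^1\setminus\{x,f(x)\}$ shows that a table satisfies $f(S^1\setminus W)\subseteq W$.

\begin{thmA}\label{teo:c}
Let $\mu$ be a probability measure on $\Homeo$.
\begin{enumerate}
\item\label{it:c1} For every $r>\rho(\mu)$ there are $C>0$ and random tables $W_n(\omega)$ for $f^n_\omega$, with at most $Cn$ connected components, such that
\begin{equation}\label{eq:table}
\sup_{x\in S^1}\P\left[x\in W_n(\omega)\right]\leq Cr^n\qquad\text{for all }n\geq1.
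\end{equation}
\item\label{it:c2} Suppose that $\mu$ is symmetric. If some random Borel sets $W_n(\omega)$ with $f^n_\omega(S^1\setminus W_n(\omega))\subseteq W_n(\omega)$ satisfy \eqref{eq:table} for some $C,r>0$, then $r\geq\rho(\mu)$.
\end{enumerate}
\end{thmA}

Symmetric or not, a measure cannot produce ping-pong families much larger than $\rho(\mu)^{-n}$.

\begin{thmA}\label{teo:d}
Let $\mu$ be a probability measure on $\Homeo$ and let $0<r<\rho(\mu)$. For all large $n$ and all $m\geq2$, the probability that $m$ independent walks driven by $\mu$ are a ping-pong family at time $n$ is at most $64/(mr^n)$.
\end{thmA}

By Theorems \ref{teo:a} and \ref{teo:d}, the probability that $\lceil e^{cn}\rceil$ independent walks are a ping-pong family tends to $1$ if $0<c<\frac12\log(1/\rho(\mu))$, and to $0$ if $c>\log(1/\rho(\mu))$. We do not locate the transition inside this range. Nor do we determine the exact rate for pairs beyond the cases in Theorem \ref{teo:b}. Without symmetry it can be smaller than $\rho(\mu)$, see Remark \ref{rmk:nonsym}.

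The proof of Theorem \ref{teo:a} uses no stationary measures, no synchronization and no ping-pong pair given in advance, so it also reproves Theorem \ref{teo:choi} and Margulis' theorem. The Hahn--Banach theorem provides a continuous substitute for the square root of the derivative. On average it is small along forward orbits and its inverse is small along backward orbits. A forward and a backward orbit therefore stay close for $k$ steps with probability at most about $\rho(\mu)^k$. We then repeat the $n$ steps of the walk periodically. Using the order of the circle, we show that a long encounter of this kind contains two consecutive short ones that together cover a period. This accounts for the full exponent $n$. When there is no long encounter, a topological argument builds the ping-pong sets.

Turning the absence of invariant measures into an $L^2$ gap is an idea that goes back to H. Furstenberg \cite{furstenberg} for matrices. A nonlinear version underlies the work of A. Gorodetski, V. Kleptsyn and G. Monakov \cite{gkm}.

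\section{Preliminaries}\label{sec:prelim}

This section collects the facts on $\rho(\mu)$ that we need. The arguments are variations on classical ones.

\subsection*{Notation}
Measures are Borel and, unless stated otherwise, positive. We write $|\alpha|$ for the mass of $\alpha$, $g\alpha$ for its image under $g$, and $\alpha\wedge\beta$ for the largest measure below both $\alpha$ and $\beta$. The group $\Homeo$ has the uniform topology, and spaces of measures have the topology of weak convergence. For a random set $W(\omega)$, the set $\{(\omega,x)\mid x\in W(\omega)\}$ is required to be Borel.

\subsection*{Half-densities}
For finite measures $\alpha,\beta$ on $S^1$ we have
\begin{equation}\label{eq:var}
2\cA(\alpha,\beta)=\inf\left\{\int\psi\dd\alpha+\int\frac1\psi\dd\beta\ \middle|\ \psi\colon S^1\to(0,\infty)\text{ continuous}\right\}.
\end{equation}
The inequality $\leq$ is the inequality of arithmetic and geometric means. For the other, let $a,b$ be the densities of $\alpha,\beta$ with respect to $\tau=\alpha+\beta$. Truncate $\sqrt{b/a}$ to $[1/M,M]$, approximate the result in $L^1(\tau)$ by continuous functions with values in the same interval, and let $M\to\infty$. In particular $\cA$ is upper semicontinuous. So is $|\alpha\wedge\beta|$, being the infimum of $\int\psi\dd\alpha+\int(1-\psi)\dd\beta$ over continuous $\psi\colon S^1\to[0,1]$.

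The Hilbert space of \emph{half-densities} (compare \cite{kakutani}) is the union of the real spaces $L^2(\tau)$ over all finite measures $\tau$, where $\xi\in L^2(\tau)$ is identified with $\xi\sqrt{\mathrm d\tau/\mathrm d\tau'}\in L^2(\tau')$ when $\tau\ll\tau'$. Write $\sqrt\alpha$ for $1\in L^2(\alpha)$, so that $\langle\sqrt\alpha,\sqrt\beta\rangle=\cA(\alpha,\beta)$. Every vector is a difference of two such vectors. Thus $\pi(g)\sqrt\alpha=\sqrt{g\alpha}$ defines an orthogonal representation of $\Homeo$ with Borel matrix coefficients.

Any such representation has averages, defined by $\langle\pi(\mu)\xi,\eta\rangle=\int\langle\pi(g)\xi,\eta\rangle\dd\mu(g)$, and $\pi(\mu*\mu')=\pi(\mu)\pi(\mu')$ by Fubini's theorem. Since $|\langle\pi(g)\xi,\eta\rangle|\leq\langle\pi(g)|\xi|,|\eta|\rangle$, we have $\|\pi(\mu)\|=N(\mu)\leq1$. So $N$ is submultiplicative and $\rho(\mu)=\lim_n\|\pi(\mu)^n\|^{1/n}$.

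\begin{prop}[compare \cite{gkm}]
A probability measure $\mu$ on $\Homeo$ is nonelementary if and only if $\rho(\mu)<1$.
\end{prop}

\begin{proof}
An invariant probability measure gives $N(\mu^{*n})=1$ for all $n$. Conversely, suppose that $N(\mu^{*n})=1$ for all $n$. By Fatou's lemma, $(\alpha,\beta)\mapsto\E[\cA(f^n_\omega\alpha,\beta)]$ is upper semicontinuous on the compact space $\mathrm{Prob}(S^1)^2$. It therefore takes the value $1$, which means that $f^n_\omega\alpha=\beta$ almost surely for some $\alpha,\beta$. For $0\leq k\leq n$, the two sides of
\[
f^k_\omega\alpha=(f_{\omega_n}\circ\cdots\circ f_{\omega_{k+1}})^{-1}\beta
\]
are independent, so they are almost surely equal to a fixed measure $\alpha_k$. Then $g\alpha_k=\alpha_{k+1}$ for all $k<n$ and all $g\in\operatorname{supp}\mu$. Each such $g$ moves $\frac1n\sum_{k<n}\alpha_k$ by at most $2/n$ in norm, and any accumulation point of these measures as $n\to\infty$ is invariant.
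\end{proof}

We will use twice the following consequence of the spectral theorem.

\begin{lem}\label{lem:spectral}
Let $T$ be a bounded self-adjoint operator. If the vectors $\xi$ with $\limsup_n\|T^n\xi\|^{1/n}\leq r$ span a dense subspace, then $\|T\|\leq r$.
\end{lem}

\begin{proof}
These vectors lie in the spectral subspace of $[-r,r]$, which is closed.
\end{proof}

\subsection*{Amenable actions}
Let $G$ be $\PSL$, or a countable subgroup of $\Homeo$ with the discrete topology. We say that $G$ \emph{acts amenably} if there are Borel maps $p_k$ from $S^1$ to the probability densities in $L^1(G)$ such that
\[
\|p_k(gx)-g\,p_k(x)\|_1\xrightarrow[k\to\infty]{}0\qquad\text{for all }g\in G,\ x\in S^1.
\]
Topologically amenable actions have this property.

Let us check it for $\PSL$. For $z\in\mathbb H^2$, let $q(z)$ be the probability density on $G$ obtained by lifting and normalizing the indicator of the unit ball around $z$. Let $\gamma_x$ be the geodesic ray from a fixed origin to $x$. Then $p_k(x)=\frac1k\int_0^kq(\gamma_x(t))\dd t$ works, because the distance between $g\gamma_x(t)$ and $\gamma_{gx}(t+c)$ tends to $0$ for a suitable $c=c(g,x)$.

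The first inequality below is a form of the weak containment theorem for amenable actions \cite{kuhn}, and the second is due to C. Berg and J. Christensen \cite{berg}. We include the short proofs.

\begin{prop}\label{prop:amenable}
Suppose that $G$ acts amenably and that $\mu$ is a symmetric probability measure on $G$. For every open neighborhood $Q$ of the identity in $G$,
\[
\rho(\mu)\leq\|\lambda_G(\mu)\|\leq\limsup_{n\to\infty}\mu^{*2n}(Q)^{1/2n}.
\]
\end{prop}

\begin{proof}
For $\alpha\in\mathrm{Prob}(S^1)$, consider the unit vector $\xi_k(\alpha)=(\int p_k(x)\dd\alpha(x))^{1/2}$ of $L^2(G)$. The Cauchy--Schwarz inequality in the variable $x$ gives $\cA(g\alpha,\beta)\leq\langle\xi_k(g\alpha),\xi_k(\beta)\rangle$. Moreover
\[
\|\xi_k(g\alpha)-\lambda_G(g)\xi_k(\alpha)\|_2^2\leq\int\|p_k(gx)-g\,p_k(x)\|_1\dd\alpha(x)\xrightarrow[k\to\infty]{}0.
\]
By dominated convergence $\int\cA(g\alpha,\beta)\dd\mu(g)\leq\|\lambda_G(\mu)\|$, which proves the first inequality.

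If $B\subseteq G$ is a relatively compact Borel set with $BB^{-1}\subseteq Q$, then
\[
\|\lambda_G(\mu)^n1_B\|_2^2=\langle\lambda_G(\mu^{*2n})1_B,1_B\rangle\leq\mu^{*2n}(Q)\|1_B\|_2^2.
\]
These indicators span a dense subspace of $L^2(G)$, so Lemma \ref{lem:spectral} gives the second inequality.
\end{proof}

\section{Obstructions to ping-pong in $\Homeo$}

Here we prove the optimality statements. The proof of Theorem \ref{teo:b} takes its upper bound from Theorem \ref{teo:a}, whose proof does not rely on this section.

\begin{proof}[\textbf{Proof of Theorem \ref{teo:b}}]
Let $\ell$ be the upper limit in the statement. Theorem \ref{teo:a} gives $\ell\leq\max_i\rho(\mu_i)$, and Proposition \ref{prop:amenable} gives $\rho(\mu_i)\leq\|\lambda_{G_i}(\mu_i)\|$. It suffices to show that $\|\lambda_{G_i}(\mu_i)\|\leq\ell$. This yields the formula for $\ell$ and, when applied to the pair $(\mu_i,\mu_i)$, the equality $\rho(\mu_i)=\|\lambda_{G_i}(\mu_i)\|$. We drop the index $i$.

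If $f_1,f_2$ are a ping-pong pair, then $U_2$ is a nonempty open set that never meets its forward images under $f_1$. By Poincar\'e recurrence, neither the identity nor an elliptic element of $\PSL$ belongs to a ping-pong pair.

Let $H\leq G$ be the closed subgroup generated by the support of $\mu$ in $G$. If $H$ is discrete, choose $Q$ with $Q\cap H=\{\mathrm{id}\}$. Then $\mu^{*2n}(Q)=\P[f^{2n}_\omega=\mathrm{id}]$, and Proposition \ref{prop:amenable} concludes.

Otherwise $G=\PSL$ and the Lie algebra of $H$ is nonzero. The normalizer of a nonzero proper subalgebra preserves a point of $\mathbb H^2$ or a set of one or two points of $S^1$, and hence a probability measure on $S^1$. So $H=G$. As $\mu$ is symmetric and the nontrivial elliptic elements form an open set, the support of some $\mu^{*j}$ contains one of them. Choose open neighborhoods $Q'$ of this element and $Q$ of the identity so that $Q'Q$ consists of elliptic elements. Then
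\[
\P\left[f^{2n+j}_\omega\text{ is elliptic}\,\right]\geq\mu^{*j}(Q')\,\mu^{*2n}(Q),
\]
and Proposition \ref{prop:amenable} concludes again.
\end{proof}

\begin{rmk}\label{rmk:nonsym}
Symmetry is needed in Theorem \ref{teo:b}. Let $\mu$ be uniform on a ping-pong pair $a,b\in\PSL$ with sets $U_a,V_a,U_b,V_b$. Taking for $\alpha$ the Dirac mass at a point with free orbit and $\beta=\mu^{*n}*\alpha$ shows that $\rho(\mu)\geq2^{-1/2}$. Two distinct positive words of length $n$ are simultaneously conjugate to positive words $pw,p'w$, where $p,p'$ have distinct first letters and distinct last letters. These are a ping-pong pair, with the sets $w^{-1}U_a,w^{-1}U_b,V_a,V_b$ in some order. So ping-pong fails with probability exactly $2^{-n}\leq\rho(\mu)^{2n}$.
\end{rmk}

For general measures, the obstruction comes from the overlap $|f^n_\omega\alpha\wedge\beta|$.

\begin{lem}\label{lem:overlap}
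Let $0<r<\rho(\mu)$. For all large $n$ there are finite measures $\alpha,\beta$ on $S^1$ such that $\E\,|f^n_\omega\alpha\wedge\beta|>r^n\sqrt{|\alpha||\beta|}$.
\end{lem}

\begin{proof}
Suppose that there are no such measures for a given $n$, and put $\epsilon=r^n$. We have $4\sqrt{ab}=\int_0^\infty\min\{a,tb\}\,t^{-3/2}\dd t$ for $a,b\geq0$. So for probability measures $\alpha,\beta$,
\begin{align*}
\E\left[\cA(f^n_\omega\alpha,\beta)\right]&=\frac14\int_0^\infty\E\,|f^n_\omega\alpha\wedge t\beta|\;t^{-3/2}\dd t\\
&\leq\frac14\int_0^\infty\min\{t,\epsilon\sqrt t,1\}\,t^{-3/2}\dd t=\epsilon\left(1+\log\frac1\epsilon\right).
\end{align*}
Thus $\rho(\mu)^n\leq r^n(1+n\log(1/r))$, which is false when $n$ is large.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{teo:c}, \eqref{it:c2}}]
For a finite measure $\alpha$ we have
\[
|f^n_\omega\alpha\wedge\alpha|\leq(f^n_\omega\alpha)(S^1\setminus W_n)+\alpha(W_n)\leq2\alpha(W_n),
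\]
so $\E\,|f^n_\omega\alpha\wedge\alpha|\leq2C|\alpha|r^n$.

The kernel $(\alpha,\beta)\mapsto|\alpha\wedge\beta|$ is positive semidefinite. Indeed, on measures absolutely continuous with respect to a given $\tau$, it is the scalar product in $L^2(\tau\otimes\mathrm{Leb})$ of the indicators of the regions under the graphs of the densities. So there is a Hilbert space densely spanned by vectors $[\alpha]$ with $\langle[\alpha],[\beta]\rangle=|\alpha\wedge\beta|$. It carries the orthogonal representation $\sigma(g)[\alpha]=[g\alpha]$, whose matrix coefficients are Borel. Since $\mu$ is symmetric, $\sigma(\mu)$ is self-adjoint and
\[
\|\sigma(\mu)^n[\alpha]\|^2=\E\,|f^{2n}_\omega\alpha\wedge\alpha|\leq2C|\alpha|r^{2n}.
\]
Lemma \ref{lem:spectral} gives $\|\sigma(\mu)\|\leq r$. Hence $\E\,|f^n_\omega\alpha\wedge\beta|\leq r^n\sqrt{|\alpha||\beta|}$ for all $n,\alpha,\beta$, and $r\geq\rho(\mu)$ by Lemma \ref{lem:overlap}.
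\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{teo:d}}]
We may assume that $mr^n\geq16$. Let $f_1,\dots,f_m$ be the walks at time $n$, and take $\alpha,\beta$ from Lemma \ref{lem:overlap}. From now on we only use that the $f_i$ are independent and identically distributed, with $\E\,|f_i\alpha\wedge\beta|>r^n\sqrt{|\alpha||\beta|}$. Inverting all the $f_i$ and exchanging $\alpha$ with $\beta$ changes neither these facts nor the ping-pong property. After rescaling, we may thus assume that $|\alpha|=1$ and $|\beta|=t\geq1$.

Let $\xi_i\colon S^1\to[0,1]$ be the density of $f_i\alpha\wedge\beta$ with respect to $\beta$. Differentiation along dyadic partitions gives a jointly measurable version. For $u\in[0,1]$ let $M(y,u)$ be the number of $i$ with $\xi_i(y)>u$, and set
\[
S=\int\Big(\sum_i\xi_i-\max_i\xi_i\Big)\dd\beta=\int\!\!\int_0^1(M(y,u)-1)_+\dd u\dd\beta(y).
\]
If the $f_i$ are a ping-pong family, then each point lies in at most one $V_i$, so
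\[
S\leq\sum_i\int_{S^1\setminus V_i}\xi_i\dd\beta\leq\sum_i(f_i\alpha)(S^1\setminus V_i)\leq\sum_i\alpha(U_i)\leq1.
\]

\begin{claim}
We have $\E[S]\geq mr^n/8$ and $\operatorname{Var}S\leq2\,\E[S]$.
\end{claim}

\begin{proof}[Proof of the claim]
The variable $M(y,u)$ is binomial with parameters $m$ and $p(y,u)$, and the mean $\bar p$ of $p$ for $(\beta/t)\otimes\mathrm{Leb}$ exceeds $r^n/\sqrt t$. We have $\E[(M-1)_+]=F(p)$, where $F(p)=mp-1+(1-p)^m$. This function is convex, and
\[
F'(p)\geq m(1-e^{-mp/2})\geq\tfrac m4\min\{1,mp\},
\]
so $F(p)\geq\frac18\min\{mp,(mp)^2\}$. By Jensen's inequality,
\[
\E[S]\geq tF(\bar p)\geq\tfrac18\min\{\sqrt t\,mr^n,(mr^n)^2\}\geq mr^n/8.
\]

Let $S_i$ be defined as $S$, but with $f_i$ left out. Then $S-S_i$ is the $\beta\otimes\mathrm{Leb}$-measure of $\{\xi_i>u,\ M\geq2\}$. Hence $0\leq S-S_i\leq1$ and $\sum_i(S-S_i)\leq2S$. Since $S_i$ does not depend on $f_i$, the Efron--Stein inequality \cite[Theorem 3.1]{blm} gives $\operatorname{Var}S\leq\sum_i\E[(S-S_i)^2]$, which is at most $2\,\E[S]$.
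\end{proof}

As $\E[S]\geq2$, Chebyshev's inequality gives $\P[S\leq1]\leq8/\E[S]\leq64/(mr^n)$.
\end{proof}

\section{Probabilistic Tits alternative in $\Homeo$}

\subsection*{Preliminary statements}
A \emph{weight} is a continuous function $\phi\colon\Homeo\times S^1\to(0,\infty)$ such that the functions $\log\phi(g,\cdot)$, $g\in\Homeo$, are uniformly bounded and equicontinuous. Weights form a convex set. We call $\phi$ an \emph{$r$-weight} for a probability measure $\theta$ on $\Homeo$ if the continuous functions
\[
u_\phi(x)=\int\phi(g,x)\dd\theta(g)\qquad\text{and}\qquad v_\phi(y)=\int\frac{\mathrm d\theta(g)}{\phi(g,g^{-1}y)}
\]
are both smaller than $r$ everywhere. The next proposition is a continuous version of the converse to Schur's test, for which see \cite{sinnamon}.

\begin{prop}\label{prop:weight}
If $N(\theta)<r$, then $\theta$ admits an $r$-weight.
\end{prop}

\begin{proof}
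In $C(S^1)^2$, let $\mathcal C$ be the set of pairs $(u,v)$ such that $u\geq u_\phi$ and $v\geq v_\phi$ for some weight $\phi$. It is convex, because $t\mapsto1/t$ is convex. If there is no $r$-weight, then $\mathcal C$ is disjoint from the open convex set $\mathcal O=\{(u,v)\mid\max u<r,\ \max v<r\}$. By the Hahn--Banach theorem there is a nonzero pair of signed measures $(\alpha,\beta)$ whose supremum on $\mathcal O$ is at most its infimum on $\mathcal C$. Both measures are positive, since $\mathcal O$ is stable under subtracting nonnegative functions. Normalize them so that $|\alpha|+|\beta|=1$. The supremum on $\mathcal O$ is then $r$, so every weight $\phi$ satisfies
\begin{equation}\label{eq:sep}
\int J(g,\phi(g,\cdot))\dd\theta(g)\geq r,\qquad\text{where }J(g,\psi)=\int\psi\dd\alpha+\int\frac1\psi\dd(g^{-1}\beta).
\end{equation}

Let $(\psi_j)_{j\geq1}$ be uniformly dense among the positive continuous functions on $S^1$. By \eqref{eq:var}, the bounded continuous functions $J_k(g)=\min_{j\leq k}J(g,\psi_j)$ decrease to $2\cA(\alpha,g^{-1}\beta)=2\cA(g\alpha,\beta)$. The integral of this limit is at most $2\sqrt{|\alpha||\beta|}\,N(\theta)\leq N(\theta)<r$. So there are $k$ and $\eta>0$ with $\int J_k\dd\theta+\eta<r$.

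Divide the functions $(J_k(g)+\eta-J(g,\psi_j))_+$, $j\leq k$, by their sum to get a continuous partition of unity $\chi_1,\dots,\chi_k$ on $\Homeo$. Then $\phi(g,x)=\sum_j\chi_j(g)\psi_j(x)$ is a weight. Convexity of $J(g,\cdot)$ gives $J(g,\phi(g,\cdot))\leq J_k(g)+\eta$, in contradiction with \eqref{eq:sep}.
\end{proof}

Until the end of the proof of Proposition \ref{prop:table} we fix $r>0$ and
\begin{itemize}
\item independent random homeomorphisms $g_1,\dots,g_n$, where $n\geq2$, and an $r$-weight $\phi_t$ for the law of each $g_t$;
\item a number $L\geq1$ and a set $X\subset S^1$ of $K\geq2$ points, such that $\phi_t(g,x)\leq L\phi_t(g,y)$ for all $t,g$ whenever $x,y$ lie in the closure of one component of $S^1\setminus X$.
\end{itemize}
Put $s=Lr$ and $f=g_n\cdots g_1$. Extend $g_t$ and $\phi_t$ to $n$-periodic sequences indexed by $t\in\Z$, and note that any $n$ consecutive maps $g_t$ are independent. Define $h_t$ for $t\in\Z$ by $h_0=\mathrm{id}$ and $h_t=g_th_{t-1}$, so that $h_{t+n}=h_tf$. Set
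\[
X_t=h_{t-1}^{-1}(X),\qquad\text{so that}\qquad X_{t+n}=f^{-1}(X_t).
\]

For integers $a<b$, an \emph{$(a,b)$-cell} is the closure of a component of $S^1\setminus\bigcup_{a<t<b}X_t$. It is the whole circle if $b=a+1$, and a closed arc otherwise. If $a\leq a'<b'\leq b$, each $(a,b)$-cell is contained in an $(a',b')$-cell. The map $f$ sends $(a,b)$-cells to $(a-n,b-n)$-cells. Finally, the function
\[
\Phi_{a,b}(x)=\prod_{a<t<b}\phi_t(g_t,h_{t-1}x)
\]
varies by a factor of at most $L^{b-a-1}$ on each $(a,b)$-cell.

\begin{lem}\label{lem:encounter}
Let $a<b\leq a+n$ and $p,q\in S^1$. Let $E_{a,b}(p,q)$ be the event that some $(a,b)$-cell contains both $h_a^{-1}p$ and $h_{b-1}^{-1}q$. With $k=b-a-1$, we have
\[
\E\left[\Phi_{a,b}(h_a^{-1}p)\right]\leq r^k,\qquad
\E\left[\frac1{\Phi_{a,b}(h_{b-1}^{-1}q)}\right]\leq r^k,\qquad
\P\left[E_{a,b}(p,q)\right]\leq s^k.
\]
The two random variables and the event depend only on the $g_t$ with $a<t<b$.
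\end{lem}

\begin{proof}
We have
\begin{align*}
\Phi_{a,b}(h_a^{-1}p)&=\prod_{a<t<b}\phi_t(g_t,\,g_{t-1}\cdots g_{a+1}p),\\
\Phi_{a,b}(h_{b-1}^{-1}q)&=\prod_{a<t<b}\phi_t(g_t,\,g_t^{-1}g_{t+1}^{-1}\cdots g_{b-1}^{-1}q).
\end{align*}
For the first bound, integrate in the order $g_{b-1},\dots,g_{a+1}$ and use $u_{\phi_t}<r$. For the second, integrate in the order $g_{a+1},\dots,g_{b-1}$ and use $v_{\phi_t}<r$. On $E_{a,b}(p,q)$ the ratio of the first product to the second is at least $L^{-k}$. By the Cauchy--Schwarz inequality,
\[
L^{-k/2}\,\P\left[E_{a,b}(p,q)\right]\leq\E\left[\left(\frac{\Phi_{a,b}(h_a^{-1}p)}{\Phi_{a,b}(h_{b-1}^{-1}q)}\right)^{1/2}\right]\leq r^k,
\]
which implies the third bound. After applying $h_a$, the event involves only the points $p$ and $(g_{b-1}\cdots g_{a+1})^{-1}q$ and the sets $(g_{t-1}\cdots g_{a+1})^{-1}X$ for $a<t<b$. This proves the last assertion.
\end{proof}

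\subsection*{Construction of the tables}
For $x\in S^1$, put
\[
X^x_t=\begin{cases}h_{t-1}^{-1}(X\cup\{x\})&\text{if }t\equiv1\pmod n,\\X_t&\text{otherwise.}\end{cases}
\]
We still have $X^x_{t+n}=f^{-1}(X^x_t)$. Call $x$ \emph{bad} if there are integers $a<l<b$ with
\begin{equation}\label{eq:triple}
l-a<n,\qquad b-l<n,\qquad b-a\geq n,
\end{equation}
and an $(a,b)$-cell that meets the three sets $X^x_a$, $X_l$ and $X^x_b$. By applying a power of $f$ we can require that $1\leq a\leq n$, which leaves at most $n^3$ triples.

Call a $(1,n+1)$-cell \emph{contracting} if $\Phi_{1,n+1}<1$ everywhere on it, and \emph{expanding} otherwise. We define
\[
W=\{\text{bad points}\}\ \cup\bigcup_{I\text{ expanding}}I\ \cup\bigcup_{I\text{ contracting}}f(I).
\]
This set is described by the cyclic order of finitely many points that depend continuously on $g_1,\dots,g_n$, and by the maxima of $\Phi_{1,n+1}$ on arcs between them. So $W$ is a random set, and the events considered below are Borel.

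\begin{prop}\label{prop:small}
The set $W$ is closed and has at most $6Kn$ components. For every $x\in S^1$,
\[
\P[x\in W]\leq n^3(K+1)^4s^{n-2}+2s^{n-1}.
\]
\end{prop}

\begin{proof}
Fix a triple as in \eqref{eq:triple} with $1\leq a\leq n$, so that $b<3n$, and fix an $(a,b)$-cell $I$. For $t\in\{a,b\}$, the set of $x$ such that $X^x_t$ meets $I$ is one of $\emptyset$, $S^1$, $I$, $f(I)$, $f^2(I)$. Hence $W$ is obtained by finite unions and intersections from closed sets whose boundaries lie in $\bigcup_{|t|<3n}X_t$. It is thus closed, with at most $6Kn$ boundary points and at most $6Kn$ components.

If $x$ lies in an expanding cell, then $\Phi_{1,n+1}(x)\geq L^{-(n-1)}$. Condition on $g_1$ and apply Lemma \ref{lem:encounter} with $p=g_1x$. By Markov's inequality, this event has probability at most $s^{n-1}$. If $x$ lies in the image of a contracting cell, then $\Phi_{1,n+1}(h_n^{-1}x)<1$. By the same lemma this has probability at most $r^{n-1}\leq s^{n-1}$. It remains to prove the following.

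\begin{claim}
For a fixed triple satisfying \eqref{eq:triple}, the probability that some $(a,b)$-cell meets $X^x_a$, $X_l$ and $X^x_b$ is at most $(K+1)^4s^{n-2}$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $X'=X\cup\{x\}$ and
\[
\gamma=g_{b-1}\cdots g_{a+n}=g_{b-n-1}\cdots g_a,
\]
which is the identity if $b=a+n$. Since $b-n<l$, the map $\gamma$ is a function of $g_a,\dots,g_l$. We have
\[
X^x_a\subseteq h_a^{-1}(g_aX'),\qquad X_l=h_{l-1}^{-1}(X)=h_l^{-1}(g_lX),\qquad X^x_b\subseteq h_{a+n-1}^{-1}(\gamma^{-1}X').
\]
As $l<a+n\leq b$, an $(a,b)$-cell is contained in an $(a,l)$-cell and in an $(l,a+n)$-cell. So the event in the claim is contained in $E\cap E'$, where
\[
E=\bigcup_{p\in g_aX',\ q\in X}E_{a,l}(p,q)\qquad\text{and}\qquad
E'=\bigcup_{p\in g_lX,\ q\in\gamma^{-1}X'}E_{l,a+n}(p,q).
\]
The maps $g_a,\dots,g_{a+n-1}$ are independent. Conditioning on $g_a$ and using Lemma \ref{lem:encounter}, we get $\P[E]\leq(K+1)^2s^{l-a-1}$. The maps $g_a,\dots,g_l$ determine the event $E$ and the two sets $g_lX$, $\gamma^{-1}X'$. For fixed $p,q$, the event $E_{l,a+n}(p,q)$ is independent of these maps. Therefore
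\[
\P[E'\mid g_a,\dots,g_l]\leq(K+1)^2s^{a+n-l-1},
\]
and the claim follows by multiplying the two bounds.
\end{proof}

Summing over the triples finishes the proof.
\end{proof}

The next statement is deterministic. Its last step is the usual way of passing from a trapping region for a power of a map to a trapping region for the map, as in Conley's theory \cite{conley}.

\begin{prop}\label{prop:table}
The set $W$ is a table for $f$.
\end{prop}

\begin{proof}
Let $D$ be a nonempty compact set disjoint from $W$. We must find disjoint open sets $U,V\subseteq S^1\setminus D$ with $f(S^1\setminus U)\subseteq V$. Put $Y_t=\bigcup_{x\in D}X^x_t$. These sets are compact, and they satisfy $X_t\subseteq Y_t$, $Y_1=X\cup D$ and $Y_{t+n}=f^{-1}(Y_t)$.

\begin{claim}
If $b-a\geq n$, then no $(a,b)$-cell meets both $Y_a$ and $Y_b$. In particular $Y_a\cap Y_b=\emptyset$.
\end{claim}

\begin{proof}[Proof of the claim]
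Take a counterexample $I$ with $b-a$ as small as possible, and pick $y\in I\cap Y_a$ and $y'\in I\cap Y_b$. Since $b-a\geq2$, the cell $I$ is an arc with an endpoint in $X_l$ for some $a<l<b$. An $(a,l)$-cell containing $I$ meets $Y_a$ and $Y_l$, so $l-a<n$ by minimality. Likewise $b-l<n$. Thus \eqref{eq:triple} holds.

If $y\in X_a$ or $y'\in X_b$, then a single $x\in D$ satisfies both $y\in X^x_a$ and $y'\in X^x_b$. This $x$ is bad, which is impossible because $D\cap W=\emptyset$.

Otherwise $a\equiv b\equiv1\pmod n$. Since $n\leq b-a<2n$, we have $b=a+n$. After applying a power of $f$ we may assume that $a=1$. Then $I$ is a $(1,n+1)$-cell, $y\in D$ and $f(y')\in D$. But $y\in W$ if $I$ is expanding, and $f(y')\in W$ if $I$ is contracting. This is again a contradiction.
\end{proof}

Let $Y=Y_1\cup\dots\cup Y_n$. The claim has two consequences.
\begin{enumerate}
\item\label{it:disj} The sets $Y$ and $f^j(Y)$ are disjoint when $|j|\geq2$.
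\item\label{it:sep} No component of $S^1\setminus Y$ meets both $\bigcup_{t\leq0}Y_t$ and $\bigcup_{t>n}Y_t$.
\end{enumerate}
The first is immediate. If a component violates the second, take the largest $a\leq0$ and the smallest $b>n$ such that it meets $Y_a$ and $Y_b$. It misses $X_t$ for all $a<t<b$, so it lies in an $(a,b)$-cell, which contradicts the claim.

Let $O$ be the union of the components of $S^1\setminus Y$ that meet $f^2(Y)$. By \eqref{it:disj} and compactness there are finitely many of them, and $f^2(Y)\subseteq O$. Let $I$ be one of these components and let $j\geq2$. The open arc $I$ misses $f^{-j}(Y)$ by \eqref{it:sep}. Its endpoints lie in $Y$, so they miss $f^{-j}(Y)$ by \eqref{it:disj}. Hence
\begin{equation}\label{eq:avoid}
f^j(\overline O)\cap Y=\emptyset\qquad\text{for all }j\geq2.
\end{equation}
In particular the connected set $f^2(\overline I)$ lies in one component of $S^1\setminus Y$. This component contains $f^2(\partial I)\subseteq f^2(Y)$, so it is part of $O$. We have shown that
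\begin{equation}\label{eq:trap}
f^2(\overline O\cup Y)\subseteq O.
\end{equation}

Put $T_0=f^2(\overline O)$ and $B_0=T_0\cup D$. Since $D\subseteq Y$, \eqref{eq:trap} gives $B_0\subseteq O\cup Y$, and then
\[
f^4(B_0)\subseteq f^2(O)\subseteq\operatorname{int}T_0.
\]
By \eqref{eq:avoid}, $f^j(T_0)$ misses $D$ for all $j\geq0$. By the claim, $f^j(D)\subseteq Y_{1-jn}$ misses $D\subseteq Y_1$ for all $j\geq1$. So $f^j(B_0)\cap D=\emptyset$ for all $j\geq1$.

For $j=1,2,3$, let $B_j$ be the closed $\eta$-neighborhood of $f(B_{j-1})$. As $\eta$ decreases to $0$, the compact set $B_j$ decreases to $f^j(B_0)$. We can therefore fix $\eta>0$ so that $B_1,B_2,B_3$ miss $D$ and $f(B_3)\subseteq\operatorname{int}T_0$. The compact set $T=T_0\cup B_1\cup B_2\cup B_3$ then misses $D$, and
\[
f(T\cup D)=f(B_0\cup B_1\cup B_2\cup B_3)\subseteq\operatorname{int}T.
\]
The sets $U=S^1\setminus(T\cup D)$ and $V=\operatorname{int}T$ are as required.
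\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{teo:c}, \eqref{it:c1}}]
We may assume that $r<1$, since otherwise $W_n=S^1$ works. Choose $\rho(\mu)<r_0<r_1<r$, and $k\geq1$ with $N(\mu^{*k})<r_0^k$. For $k\leq j<2k$ we have $N(\mu^{*j})\leq N(\mu^{*k})$, so Proposition \ref{prop:weight} provides an $r_0^k$-weight for $\mu^{*j}$. Put $L=(r_1/r_0)^k>1$. By equicontinuity there is a finite set $X$, with $K\geq2$ points, such that these $k$ weights vary by a factor of at most $L$ on the closure of each component of $S^1\setminus X$. None of these choices depends on $n$.

For $n\geq2k$, cut $f^n_\omega$ into $q=\lfloor n/k\rfloor\geq2$ consecutive blocks with lengths in $[k,2k)$. Apply Propositions \ref{prop:small} and \ref{prop:table} to these $q$ independent maps, with $s=r_1^k$. We obtain a table $W_n(\omega)$ for $f^n_\omega$, with at most $6Kn$ components, such that
\[
\sup_{x\in S^1}\P[x\in W_n(\omega)]\leq\left(n^3(K+1)^4+2\right)r_1^{\,n-3k}.
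\]
This is at most $Cr^n$ for a suitable $C\geq6K$. For $n<2k$, take $W_n=S^1$ and enlarge $C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{teo:a}}]
Choose $r'$ with $\max_i\rho(\mu_i)<r'<r$. Apply Theorem \ref{teo:c}, \eqref{it:c1} to $\mu_1$ and $\mu_2$, with rate $r'$ and a common constant $C'$. The $m$ walks at time $n$ then have independent tables $W^1,\dots,W^m$. Each set $Z^i=\partial W^i\cup\{x_0\}$, where $x_0\in S^1$ is fixed, has at most $2C'n+1$ points.

Suppose that $W^i$ meets $W^j$, with $i\neq j$. Their intersection is either the whole circle or has a boundary point, which lies in $\partial W^i\cup\partial W^j$. In both cases $Z^i$ meets $W^j$ or $Z^j$ meets $W^i$. By independence and \eqref{eq:table},
\[
\P\left[Z^i\cap W^j\neq\emptyset\right]\leq(2C'n+1)\,C'(r')^n\leq Cr^n,
\]
where $C$ depends on neither $n$ nor $m$. So the tables are pairwise disjoint with probability at least $1-Cm^2r^n$, and in that case the walks are a ping-pong family. The statement for pairs is the case $m=2$, after enlarging $C$.
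\end{proof}

\begin{rmk}
As in \cite{choi}, the bounds are stable under perturbation. The quantities $u_\phi(x)$ and $v_\phi(x)$ are jointly continuous in $(\theta,x)$, so an $r$-weight for $\theta$ is also one for all nearby measures. Convolution is continuous, and we used only finitely many weights. Hence, for a given $r$, Theorem \ref{teo:a} holds with a single constant $C$ for all walks whose independent steps have laws in suitable neighborhoods of $\mu_1$ and $\mu_2$ respectively. These laws may vary from step to step.
\end{rmk}

\begin{rmk}
In the proximal setting, the proof in \cite{gilabert} produces four single arcs. At our rate this cannot be required. Let $\mu=(1-\epsilon)\mu'+\epsilon\mu''$, where the support of $\mu''$ generates a proximal semigroup, and $\mu'$ is nonelementary and supported on maps that commute with the half-turn. Then $N(\mu^{*k})\leq N(\mu'^{*k})+k\epsilon$, so $\rho(\mu)$ stays away from $1$ as $\epsilon\to0$. If $f$ commutes with the half-turn and $f(S^1\setminus U)\subseteq V$ for open arcs $U,V$, then one of these arcs is longer than a half-circle. So two walks driven by $\mu$ fail to play ping-pong on four arcs with probability at least $(1-\epsilon)^{2n}$.
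\end{rmk}

\end{document}
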